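# Short proofs of the Bourgain–Kahn–Kalai theorems on influential coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain, Kahn and Kalai proved that if a Boolean function of $n$ variables has mean at least $n^{-C}$, then some coalition of $(1/2-\delta)n$ variables can make it equal to 1 with high probability. We give a half-page proof from monotonization and the Kahn–Kalai–Linial theorem. A second, independent proof uses only Bonami's inequality and gives more: $tn$ variables suffice for any fixed $t>0$, even when the mean is as small as $\exp(-n^{\alpha})$ with $\alpha<t/2$. We also replace their two random counterexamples by one explicit construction.

## 1. Introduction

For $f:\{0,1\}^n\to\{0,1\}$ and $S\subseteq[n]$, let
$$J_S(f)=\Pr_x\big[f(y)=1\text{ for some $y$ that agrees with $x$ outside $S$}\big],$$
where $x$ is uniform. This quantity, written $J_S^+(f)$ in [5], increases with both $S$ and $f$. Throughout, $n$ is large in terms of the fixed parameters.

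### Previous results

The theorem of Kahn, Kalai and Linial (KKL) [11] gives a coalition of size $(1/2-\delta)n$ with $J_S(f)$ close to 1 when $\mathbb Ef\ge n^{-c}$, for a *small* constant $c$. The main theorem of Bourgain, Kahn and Kalai [5, Theorem 1.3] extends this to *every* exponent.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. For every $C>0$ there is $\delta>0$ such that every $f$ with $\mathbb Ef\ge n^{-C}$ has a set $S$ with*
$$|S|\le(1/2-\delta)n\qquad\text{and}\qquad J_S(f)\ge1-n^{-c_0}.$$

In [5] the conclusion is stated with $0.9$, or any constant below 1, in place of $1-n^{-c_0}$.

The only earlier proof I know is the original one [5, §4]. It runs an influence-increment process at several scales and then truncates the Fourier expansion on a random block. A second increment process, with two cases, is then run on all fibres over that block at once. The proof ends with a pigeonhole argument over the resulting coalitions and the Sauer–Shelah lemma. Recent work on coalitions [7, 9] concerns large alphabets and lets the coalition choose its target value, so it does not address functions of small mean.

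The other two theorems of [5], which also appear in [10] and [6], are counterexamples built from random CNF formulas.

### What is new

**A short proof of Theorem 1 (Section 2).** For an increasing function it is enough to find *one* dense fibre whose base point has few ones. A telescoping product finds such a fibre, and we apply KKL to it as a black box. No further Fourier analysis, case analysis or Sauer–Shelah lemma is needed.

**A stronger theorem (Section 3).** This section is independent of Section 2. It uses neither KKL nor monotonization.

**Theorem 2.** *Let $0<t<1$ and $0<\alpha<t/2$. There is $\beta>0$ such that every $f$ with $\mathbb Ef\ge\exp(-n^\alpha)$ has a set $S$ with $|S|\le tn$ and $J_S(f)\ge1-n^{-\beta}$.*

In particular, $\delta$ in Theorem 1 need not depend on $C$. The introduction of [5] asks whether a function of polynomially small mean can resist all coalitions of size $0.1n$. Theorem 2 shows that it cannot.

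**Explicit counterexamples (Section 4).**

**Theorem 3.** *Let $0<\delta<1/2$. There are explicit increasing functions $f_1,f_2$ such that, for all $S$ with $|S|\le(1/2-\delta)n$:*

*(a) $\mathbb Ef_1=1-o(1)$ and $J_S(f_1)<1-n^{-3/\delta^2}$;*

*(b) $\mathbb Ef_2>\exp(-n^{1-\delta^2/8})$ and $J_S(f_2)\le\exp(-\sqrt n)$.*

Part (a) gives [5, Theorem 1.1], the disproof of Chor's conjecture, on shrinking $f_1^{-1}(1)$ to the prescribed measure. (That theorem leaves the exponent unspecified; its random construction gives $1/\delta$ where ours gives $3/\delta^2$.) Part (b) gives [5, Theorem 1.2] in its strengthened form.

Together, Theorems 2 and 3 show that the least mean guaranteeing a successful coalition of size $(1/2-\delta)n$ has the form $\exp(-n^{\Theta_\delta(1)})$. This answers [5, Question 2.6] up to the value of the exponent.

## 2. Proof of Theorem 1

We use two standard facts from the 1980s [3, 11] and recall their derivations. Write $|x|$ for the number of ones in $x$. For increasing $f$, the quantity $J_S(f)$ is simply the mean of $f$ after the variables in $S$ are set to 1.

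**Fact A (monotonization).** *For every $f$ there is an increasing $f'$ with $\mathbb Ef'=\mathbb Ef$ and $J_S(f')\le J_S(f)$ for all $S$.*

*Proof.* Sort the two values of $f$ along every edge in direction $i$. This preserves the mean, and it preserves $J_S$ if $i\in S$. If $i\notin S$, it replaces each pair of $i$-adjacent sections $U_0,U_1\subseteq\{0,1\}^S$ of $f^{-1}(1)$ by $U_0\cap U_1$ and $U_0\cup U_1$. So the number of nonempty sections does not grow. Repeat until $f$ is increasing; the process ends because every change raises $\sum_x|x|f(x)$. ∎

**Fact B (KKL).** *There is an absolute $c>0$ such that, for large $m$, every increasing $g:\{0,1\}^m\to\{0,1\}$ with $\mathbb Eg\ge m^{-c}$ has a set $T$ with $|T|\le m/7$ and $J_T(g)\ge1-m^{-c}$.*

*Proof.* The KKL theorem [11] states that, for an absolute $\kappa>0$, every Boolean function of $m$ variables with mean $u$ has a variable whose flip changes its value with probability at least $2\kappa u(1-u)(\ln m)/m$. For an increasing function, setting that variable to 1 raises $u$ by half this probability. It therefore multiplies the odds $u/(1-u)$ by at least $1+\kappa(\ln m)/m$. Do this $\lfloor m/7\rfloor$ times, keeping fixed variables as dummies and stopping if $u=1$. The final odds are at least $m^{-c+\kappa/7-o(1)}$, which exceeds $m^c$ for $c=\kappa/15$. ∎

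**Proof of Theorem 1.** By Fact A we may assume that $f$ is increasing. Let $a(j)$ be the mean of $f$ after its first $j$ variables are set to 1. Put $r=\lceil2C/c\rceil$ and $k=\lfloor n/8^r\rfloor$. Since
$$n^{-C}\le a(k)\le a(8k)\le\dots\le a(8^rk)\le1,$$
some $\ell\in\{k,8k,\dots,8^{r-1}k\}$ satisfies
$$a(\ell)/a(8\ell)\ge n^{-C/r}\ge n^{-c/2}.$$
Note that $\ell=\Theta(n)$.

For $y\in\{0,1\}^{n-8\ell}$, define the fibre $g_y(z)=f(1^\ell,z,y)$, where $z\in\{0,1\}^{7\ell}$. It is increasing, so it is nonzero exactly when $g_y(1^{7\ell})=1$. Hence
$$\mathbb E_y[\mathbb Eg_y]=a(\ell)\qquad\text{and}\qquad\Pr_y[g_y\not\equiv0]=a(8\ell).$$

Call $y$ *light* if $|y|\le n/2-3\ell$. The mean of $|y|$ is $n/2-4\ell$. By Hoeffding's inequality, $y$ fails to be light with probability at most $e^{-2\ell^2/n}\le n^{-C}/2\le a(\ell)/2$. Thus the light $y$ with $g_y\not\equiv0$ contribute at least $a(\ell)/2$ to $\mathbb E_y[\mathbb Eg_y]$, and they have measure at most $a(8\ell)$. So some light $y$ satisfies
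$$\mathbb Eg_y\ge\frac{a(\ell)}{2a(8\ell)}\ge\tfrac12n^{-c/2}\ge(7\ell)^{-c}.$$

Fact B, applied to this $g_y$, gives a set $T$ of at most $\ell$ of the $z$-variables with $J_T(g_y)\ge1-(7\ell)^{-c}$. Let $S$ consist of the first $\ell$ variables, the set $T$, and the positions of the ones of $y$. Then
$$|S|\le\ell+\ell+(n/2-3\ell)\le n/2-k.$$
Once the variables in $S$ are set to 1, the last $n-8\ell$ coordinates dominate $y$, whatever the other bits are. By monotonicity,
$$J_S(f)\ge J_T(g_y)\ge1-n^{-c/2}.$$
This proves the theorem with $\delta=8^{-r}/2$ and $c_0=c/2$. ∎

The ideas of choosing a scale and passing to fibres come from [5]. Using monotonization in place of the Sauer–Shelah lemma follows the proofs of that lemma by Alon [1] and Frankl [8].

## 3. Proof of Theorem 2

KKL apply the hypercontractive inequality to the derivatives of $f$. We instead take the best constant in that inequality among functions with a prescribed support, and apply it to the derivatives of an extremal function. As in [9], the coalition is a small chosen set together with a random set.

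### Parameters and tools

Choose constants $p,\tau,\sigma$ with
$$2\alpha<2-p<\tau<t,\qquad p/2<\sigma<1-\alpha.$$
Put $\rho=1-\tau$ and $\gamma=n^{-\sigma}$. Then $1<p<2$ and $\rho<p-1$. So there is a constant $\theta\in(0,1)$ with $\rho e^\gamma\le\theta^2(p-1)$ for large $n$. Implied constants below depend only on these fixed parameters.

Identify the cube with $\{-1,1\}^n$. For a real function $h=\sum_U\hat h(U)\prod_{i\in U}x_i$, write
$$\|h\|=(\mathbb E|h|^p)^{1/p},\qquad N(h)=\sum_U\rho^{|U|}\hat h(U)^2.$$
Bonami's inequality ([4]; see [12, Chapter 9]) states that
$$\sum_U(p-1)^{|U|}\hat h(U)^2\le\|h\|^2.$$
In particular $N(h)\le\|h\|^2$. We also need a standard consequence, the uniform convexity of $L^p$ (see [2]):
$$\|a+d\|=\|a-d\|=1\quad\Longrightarrow\quad\|a\|^2+(p-1)\|d\|^2\le1.\tag{1}$$
Indeed, Bonami's inequality in one variable gives, pointwise,
$$\big(a^2+(p-1)d^2\big)^{p/2}\le\tfrac12\big(|a+d|^p+|a-d|^p\big).$$
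Taking expectations and using the reverse Minkowski inequality in $L^{p/2}$ gives (1).

### Step 1: an extremal choice

For $K\subseteq[n]$, let $A_K$ be the set of points that agree outside $K$ with a point of $f^{-1}(1)$. Its measure is $J_K(f)$. Define
$$\lambda(K)=\max\{N(h):\ \|h\|=1,\ h=0\text{ outside }A_K\}.$$
Bonami's inequality gives $\lambda(K)\le1$. Taking $h=f/\|f\|$ gives
$$\lambda(\emptyset)\ge(\mathbb Ef)^{2-2/p}\ge\exp(-n^\alpha).$$

Choose $K$ to maximize $e^{-\gamma|K|}\lambda(K)$, and write $\lambda=\lambda(K)$. Comparing $K$ with $\emptyset$ and with $K\cup\{i\}$ gives
$$|K|\le n^\alpha/\gamma=o(n),\qquad\lambda(K\cup\{i\})\le e^\gamma\lambda\quad\text{for all }i.\tag{2}$$
Let $g$ attain $\lambda(K)$. Thus $g$ is supported on $A_K$, $\|g\|=1$ and $N(g)=\lambda$.

### Step 2: the derivatives of $g$ are small

Fix $i$ and write $g=a+d$, where $a$ is even in $x_i$ and $d=d_i$ is odd in $x_i$. We claim that
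$$N(d)=O(\lambda\gamma^{2/p}).\tag{3}$$

Both $a$ and $x_id$ are supported on $A_{K\cup\{i\}}$. By (2),
$$N(d)=\rho N(x_id)\le\rho e^\gamma\lambda\|d\|^2\le\lambda\theta^2(p-1)\|d\|^2.\tag{4}$$
Since $N(a)+N(d)=\lambda$, it follows that
$$N(a)\ge\lambda\big(1-\theta^2(p-1)\|d\|^2\big).\tag{5}$$

Split $d=u+v$ as follows. The function $u$ equals $d$ on the $i$-edges with exactly one end in $A_K$, and $v$ equals $d$ on the $i$-edges with both ends in $A_K$. Each vanishes elsewhere, and each is odd in $x_i$.

*The boundary part $u$.* We have $\|a\pm d\|=1$, so (1) applies and $\|a\|\le1$. By (2), $N(a)\le e^\gamma\lambda\|a\|^2\le\lambda(\|a\|^2+2\gamma)$. Together with (5) and (1), this gives
$$1-\|a\|^2\le2\gamma+\theta^2(p-1)\|d\|^2\le2\gamma+\theta^2(1-\|a\|^2).$$
Hence $1-\|a\|^2=O(\gamma)$.

On every $i$-edge, the average of $|g|^p$ is at least $|a|^p$. On an edge with exactly one end in $A_K$, the values of $g$ are $2a$ and $0$. There $|u|=|a|$, and the average of $|g|^p$ is $2^{p-1}|a|^p$. Therefore
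$$(2^{p-1}-1)\|u\|^p\le1-\|a\|^p\le1-\|a\|^2=O(\gamma).$$

*The interior part $v$.* The function $a+u=g-v$ is supported on $A_K$. Both functions $(a+u)\pm v$ have norm 1, since one is $g$ and the other is $g$ with its values swapped along some edges. By the definition of $\lambda$ and (1),
$$N(a)\le N(a)+N(u)=N(a+u)\le\lambda\|a+u\|^2\le\lambda\big(1-(p-1)\|v\|^2\big).$$
Comparing with (5) gives $\|v\|\le\theta\|d\|$.

By the triangle inequality, $(1-\theta)\|d\|\le\|u\|=O(\gamma^{1/p})$. Now (4) gives (3).

### Step 3: add a random set

Put $\beta=\sigma/p-1/2>0$. Summing (3) over $i$ gives
$$\lambda-(\mathbb Eg)^2=\sum_{U\ne\emptyset}\rho^{|U|}\hat g(U)^2\le\sum_iN(d_i)=O(\lambda n\gamma^{2/p})=O(\lambda n^{-2\beta}).$$

Let $R$ contain each coordinate independently with probability $\tau$, and let $x$ be uniform and independent of $R$. Let $Z$ be the average of $g$ over the points that agree with $x$ outside $R$, so that
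$$Z=\sum_{U\cap R=\emptyset}\hat g(U)\prod_{i\in U}x_i.$$
Then $\mathbb EZ=\mathbb Eg$ and $\mathbb EZ^2=N(g)=\lambda$. If $Z\ne0$, then $x\in A_{K\cup R}$. By Cauchy–Schwarz,
$$\mathbb E_R\,J_{K\cup R}(f)\ge\Pr[Z\ne0]\ge\frac{(\mathbb Eg)^2}{\lambda}=1-O(n^{-2\beta}).$$
Since $|K|=o(n)$ and $\tau<t$, the event $|K\cup R|>tn$ has probability $e^{-\Omega(n)}$. So some $S=K\cup R$ has $|S|\le tn$ and $J_S(f)\ge1-n^{-\beta}$. ∎

## 4. Proof of Theorem 3

We use a threshold version of the tribes function of Ben-Or and Linial [3]. Partition $[n]$ into $\lfloor n/b\rfloor$ blocks with sizes between $b$ and $2b$. Let
$$f(x)=1\iff\text{every block $B$ contains more than $(1-\delta)|B|/2$ ones of $x$}.$$
By Hoeffding's inequality, each block fails this test with probability at most $q=e^{-\delta^2b/2}$. Hence
$$\mathbb Ef\ge(1-q)^{n/b}.$$

Let $|S|\le(1/2-\delta)n$. The blocks with $|S\cap B|>(1-\delta)|B|/2$ cover at most $2|S|/(1-\delta)\le(1-\delta)n$ coordinates. So there are at least $\delta n/(2b)$ other blocks. In each of these, independently and with probability at least $4^{-b}$, all bits outside $S$ are zero. When that happens, $f=0$ whatever $S$ does. Hence
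$$J_S(f)\le(1-4^{-b})^{\delta n/(2b)}.$$

(a) Take $b=\lceil2\delta^{-2}\ln n\rceil$. Then $q\le1/n$, so $\mathbb Ef\ge1-1/b$. Since $2\ln4<3$, we also have $J_S(f)\le1-4^{-b}<1-n^{-3/\delta^2}$.

(b) Take $b=\lceil(\ln n)/4\rceil$. Then $q\le n^{-\delta^2/8}$, so $\mathbb Ef\ge e^{-2qn/b}>\exp(-n^{1-\delta^2/8})$. Since $4^b\le4n^{0.35}$, we also have $J_S(f)\le\exp(-\delta n^{0.65}/(8b))\le\exp(-\sqrt n)$. ∎
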